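\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Spectrum and transcendental inflation factors]{The spectrum of substitution tilings with transcendental inflation factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frettl\"oh, Garber and Ma\~nibo realised every $\lambda>2$ as the inflation factor of a substitution on an infinite compact alphabet. We determine the spectral type of all their tilings with infinitely many tile lengths: it is pure point if $\lambda$ is a Pisot number, and purely singular continuous otherwise. This covers every transcendental $\lambda$. Two steps hold for all primitive substitutions with quasicompact substitution operator. A non-zero eigenvalue forces $\lambda$ to be a Pisot number, and a coincidence condition forces singular spectrum, whatever the arithmetic nature of $\lambda$.
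\end{abstract}

\maketitle

\section{Introduction}

A primitive substitution tiling of the line with finitely many prototiles has non-zero eigenvalues exactly when its inflation factor is a Pisot number \cite{So1}. This theorem of Solomyak is the basic link between arithmetic and long-range order. Its proof relies on knowing in advance that the inflation factor is algebraic.

With infinitely many prototiles it need not be. Frettl\"oh, Garber and Ma\~nibo \cite{FGM} showed that every $\lambda>2$ is the inflation factor of one of the substitutions
\[
\varrho_\ab\colon\quad [0]\mapsto[0]^{a_0}[1],\qquad [i]\mapsto[0]^{a_i}[i-1][i+1]\quad(i>0),
\]
extended to a compactification of the alphabet. Here $\ab=(a_i)_{i\ge0}$ is \emph{admissible}: it is a bounded sequence of nonnegative integers with $a_0\neq0$ and bounded runs of zeros. They proved that the tiling flow $(\Omega_{\varrho_\ab},\R)$ and the subshift $(X_{\varrho_\ab},\sigma)$ are strictly ergodic, and left their spectrum open. Our main result is a dichotomy.

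\begin{thm}\label{thm:main}
Let $\ab$ be admissible, and suppose that the tiles of $\varrho_\ab$ have infinitely many different lengths. Let $\lambda$ be the inflation factor.
\begin{enumerate}
\item[(i)] If $\lambda$ is a Pisot number, then $(\Omega_{\varrho_\ab},\R)$ has pure point spectrum.
\item[(ii)] Otherwise, its spectrum on the orthogonal complement of the constants is purely singular continuous.
\end{enumerate}
\end{thm}

Finitely many tile lengths can occur only if $\lambda$ is an algebraic integer. The theorem therefore applies to all but countably many inflation factors, for every choice of $\ab$.

\begin{cor}\label{cor:trans}
If the inflation factor of $\varrho_\ab$ is not an algebraic integer, then conclusion \textnormal{(ii)} holds, and the diffraction of the associated Delone sets is singular continuous apart from the peak at $0$. If it is transcendental, then the subshift has singular spectrum as well.
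\end{cor}

The proof rests on two general results. We call a substitution on a compact metrisable alphabet \emph{quasicompact} if it is primitive and its normalised substitution operator is quasicompact. This class, studied by Ma\~nibo, Rust and Walton \cite{MRW2}, contains every $\varrho_\ab$ and all primitive substitutions on finite alphabets. The overlap chain in part (ii) is a countable Markov chain, defined in Section~\ref{sec:sing}.

\begin{thm}\label{thm:general}
Let $\varrho$ be a quasicompact substitution with inflation factor $\lambda>1$.
\begin{enumerate}
\item[(i)] If $(\Omega_\varrho,\R)$ has a non-constant measurable eigenfunction, then $\lambda$ is a Pisot number.
\item[(ii)] If every positive recurrent state of the overlap chain is a coincidence, then $(\Omega_\varrho,\R)$ has singular spectrum.
\end{enumerate}
\end{thm}

The following problem was raised in \cite[Section~7]{FGM}.

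\begin{ques}
For which inflation factors do the systems generated by $\varrho_\ab$ have non-constant measurable, or continuous, eigenfunctions?
\end{ques}

For the tiling flows we give the complete answer.

\begin{thm}\label{thm:eigen}
Let $\ab$ be admissible. The flow $(\Omega_{\varrho_\ab},\R)$ has a non-constant measurable eigenfunction if and only if $\lambda$ is a Pisot number. It has a non-constant continuous eigenfunction if and only if, in addition, there are only finitely many tile lengths.
\end{thm}

So the tilings in Theorem~\ref{thm:main}(i) have pure point spectrum, but none of their non-constant eigenfunctions is continuous. Example~\ref{ex:plastic} shows that such tilings exist. They cannot exist over finite alphabets, where all eigenfunctions can be chosen continuous \cite{Ho,So2}.

In \cite{FGM} the eigenvalue question is tied to the Pisot--Vijayaraghavan problem, which asks whether $\|\xi\lambda^n\|\to0$ is possible for $\xi\ne0$ and transcendental $\lambda>1$. Here $\|\cdot\|$ is the distance to $\Z$. We do not solve that problem, and we do not need to. An eigenvalue makes these distances square summable, and then a theorem of Pisot applies. The martingale argument that gives summability is borrowed from work of Cortez, Durand, Host and Maass on linearly recurrent systems \cite{CDHM}.

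Spectral types over compact alphabets have been determined for families of constant length in \cite{MRW1}. Eigenvalues for finitely many prototiles without finite local complexity are treated in \cite{LS}. Over finite alphabets, singularity for non-Pisot factors is usually obtained by estimating a Lyapunov exponent \cite{BGM,BS}. Theorem~\ref{thm:general}(ii) replaces this estimate by a condition on Solomyak's overlaps \cite{So1}, which were introduced to detect pure point spectrum. To verify the condition, we adapt two ideas from Barge's work on finite Pisot substitutions \cite{Ba1,Ba2}: agreement on a dense set, and maximal families of tilings that agree nowhere.

Section~\ref{sec:prelim} sets up the hierarchy of supertiles as a probability space. Sections~\ref{sec:eig} and~\ref{sec:sing} prove the two parts of Theorem~\ref{thm:general}. In Section~\ref{sec:ilc} we verify the coincidence condition for $\varrho_\ab$ and settle the non-Pisot case. Section~\ref{sec:pisot} treats Pisot factors. Examples and open questions follow in Sections~\ref{sec:ex} and~\ref{sec:rem}.

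\section{Quasicompact substitutions}\label{sec:prelim}

We refer to \cite{MRW2} for background, and write $e(x)=e^{2\pi ix}$.

\subsection{Lengths and frequencies}

Let $\varrho\colon\A\to\A^+$ be quasicompact. Its substitution operator acts on $C(\A)$ by $Mf(a)=\sum f(b)$, where $b$ runs through the letters of $\varrho(a)$ with multiplicity. Let $\lambda>1$ be the spectral radius of $M$.

\begin{thm}[{\cite[Sections 6 and 7]{MRW2}}]
There is a continuous function $\ell>0$ with $M\ell=\lambda\ell$. The eigenvalue $\lambda$ is simple, and the rest of the spectrum of $M$ lies in a disc of smaller radius. The subshift and the tiling flow are uniquely ergodic.
\end{thm}

We write $\ell_a=\ell(a)$, so that $0<\ell_{\min}\le\ell_a\le\ell_{\max}$. By the theorem there are a finite positive measure $\nu$ with $\int\ell\dd\nu=1$ and constants $C$ and $\theta<1$ such that
\begin{equation}\label{eq:conv}
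\Bigl|\lambda^{-n}M^nf(a)-\ell_a\int f\dd\nu\Bigr|\le C\theta^n\sup|f|\qquad(a\in\A).
\end{equation}
This is a bound in total variation, so it holds for all bounded Borel $f$. It exhibits $\nu$ as a norm limit of finitely supported measures. Hence $\nu$ is carried by the countable set $\A_0$ of its atoms. Put $\nu_a=\nu(\{a\})$. Since $\int Mf\dd\nu=\lambda\int f\dd\nu$, the substitution maps $\A_0$ to words over $\A_0$.

A \emph{tile} of type $a$ is a labelled half-open interval $[p,p+\ell_a)$. The substitution acts on tiles by multiplying by $\lambda$ and subdividing. Let $\T$ be a random tiling distributed according to the invariant measure on $\Omega_\varrho$. By unique ergodicity, $\varrho\T$ has the same law. The \emph{intensity} of a stationary random point set is its expected number of points per unit length. By \eqref{eq:conv}, the tiles of type $b$ in $\T$ have intensity $\nu_b$.

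For $a,b\in\A_0$, let $S_m^{ab}\subset[0,\lambda^m\ell_a)$ be the set of left endpoints of the tiles of type $b$ in the supertile $\varrho^m(a)$. Let $\eta_b(u)$ be the intensity of the points $p$ such that tiles of type $b$ in $\T$ start at both $p$ and $p+u$. Then $\eta_b$ is even, $\eta_b(0)=\nu_b$, and
\begin{equation}\label{eq:corr}
\lim_{m\to\infty}\frac{\#\bigl(S_m^{ab}\cap(S_m^{ab}-u)\bigr)}{\lambda^m\ell_a}=\eta_b(u)\qquad\text{uniformly in }a.
\end{equation}
Indeed, if we count only pairs that lie in a common supertile of level $n$, the limit follows from \eqref{eq:conv}. The other pairs contribute $O((1+|u|)\lambda^{-n})$ to either side.

\subsection{The hierarchy of supertiles}\label{sec:tower}

Let
\[
Y_n=\{(a,x): a\in\A_0,\ 0\le x<\lambda^n\ell_a\},
\]
with the probability measure $\lambda^{-n}\nu_a\dd x$. A point of $Y_n$ is a supertile of level $n$ with a marked point. Subdivision defines measure-preserving maps $Y_{n+1}\to Y_n$. Let $Y$ be the inverse limit, with coordinates $(\tau_n,x_n)\in Y_n$. The $\sigma$-algebras $\F_n$ generated by $(\tau_n,x_n)$ increase to the full $\sigma$-algebra.

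The sequences $x_n$ and $\lambda^n\ell_{\tau_n}-x_n$ are nondecreasing and tend to infinity in probability, hence almost surely. So for $t\in\R$ we can define $y+t$ by adding $t$ to $x_n$ for all large $n$. This flow preserves the measure, because it acts on $Y_n$ by translation outside a set of measure $O(|t|\lambda^{-n})$.

If the marked point is placed at the origin, the supertiles of $y$ exhaust a tiling $\T(y)$, and $\T(y+t)=\T(y)-t$. By unique ergodicity, $(\Omega_\varrho,\R)$ is a measure-theoretic factor of $Y$. We write $U_tg(y)=g(y+t)$, and define the spectral measure $\sigma_g$ of $g\in L^2(Y)$ by $\langle U_tg,g\rangle=\int e(tk)\dd\sigma_g(k)$.

\section{Eigenvalues}\label{sec:eig}

We use the following classical result. Integers greater than $1$ count as Pisot numbers.

\begin{thm}[Pisot; see {\cite[Chapter I]{Sa}}]\label{thm:pisot}
If $\lambda>1$ and $\xi\neq0$ are real and $\sum_n\|\xi\lambda^n\|^2<\infty$, then $\lambda$ is a Pisot number.
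\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Lift the eigenfunction to a function $f$ on $Y$, with $U_tf=e(\alpha t)f$. As $\Omega_\varrho$ is ergodic, $\alpha\ne0$ and we may assume $|f|=1$. Put $f_n=\E[f\mid\F_n]$. Inside a supertile the flow translates $x_n$, so $f_n=c_n(\tau_n)e(\alpha x_n)$ for some numbers $c_n(a)$.

Fix $b\in\A_0$. The event $\tau_n=b$ has probability $\ell_b\nu_b>0$, and $f_n\to f$ in $L^2$. Hence $|c_n(b)|\to1$. By \eqref{eq:conv} there is an $m$ such that $S_m^{bb}$ contains two points $p_1\neq p_2$. For $r=1,2$, consider the event that $\tau_{n+m}=b$ and $x_{n+m}-x_n=\lambda^np_r$. These two events are disjoint, and each has probability $\lambda^{-m}\ell_b\nu_b$. Therefore
\begin{align*}
\|f_{n+m}-f_n\|_2^2&\ge\lambda^{-m}\ell_b\nu_b\sum_{r=1,2}|c_{n+m}(b)e(\alpha\lambda^np_r)-c_n(b)|^2\\
&\ge\tfrac12\lambda^{-m}\ell_b\nu_b\,|c_{n+m}(b)|^2\,|e(\alpha\lambda^n(p_1-p_2))-1|^2 .
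\end{align*}
Martingale differences are orthogonal, so the sum of the left-hand side over $n$ is at most $m$. Theorem~\ref{thm:pisot} now applies with $\xi=\alpha(p_1-p_2)$.
\end{proof}

\section{Overlaps and singular spectrum}\label{sec:sing}

This section proves Theorem~\ref{thm:general}(ii). We show that correlations at distant scales factorise. This makes the exponential sums of supertiles small in $L^1$, which is incompatible with an absolutely continuous component.

\subsection{The overlap chain}

Let $\M$ be the additive group generated by the $\ell_a$ with $a\in\A_0$. It is countable, and $\lambda\M\subset\M$.

\begin{definition}
An \emph{overlap} is an ordered pair $o=(t,t')$ of intersecting tiles with types in $\A_0$ whose left endpoints differ by an element of $\M$, considered up to translation. It is a \emph{coincidence} if $t=t'$. The \emph{overlap chain} moves from $(t,t')$ to the pair of tiles of $\varrho t$ and $\varrho t'$ that contain a uniformly chosen point of $\lambda(t\cap t')$.
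\end{definition}

If $x$ is uniform in $t\cap t'$, the overlaps of $\varrho^nt$ and $\varrho^nt'$ at $\lambda^nx$ form a trajectory of this chain. Coincidences lead only to coincidences. We name the hypothesis of Theorem~\ref{thm:general}(ii):
\begin{equation}\label{eq:C}
\text{every positive recurrent overlap is a coincidence.}\tag{C}
\end{equation}

For $v\in\M$, let $\pi_v$ be the law of the overlap of $\T$ and $\T-v$ at the origin. By stationarity, the origin is uniformly distributed in this overlap. Since $\varrho(\T-v)=\varrho\T-\lambda v$, the chain started from $\pi_v$ has law $\pi_{\lambda^jv}$ at time $j$. The probability of being in a given transient or null recurrent state tends to zero. So \eqref{eq:C} implies
\begin{equation}\label{eq:null}
\lim_{j\to\infty}\pi_{\lambda^jv}(o)=0\qquad\text{whenever $o$ is not a coincidence.}
\end{equation}
Let $c_j(v)$ be the $\pi_{\lambda^jv}$-measure of the set of coincidences. It increases to a limit $c(v)$.

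\begin{lem}\label{lem:factor}
Assume \eqref{eq:C}. For $v\in\M$, $u\in\R$ and $b\in\A_0$,
\[
\lim_{j\to\infty}\eta_b(\lambda^jv+u)=c(v)\,\eta_b(u).
\]
\end{lem}

\begin{proof}
Put $\T_j=\varrho^j\T$ and $\T'_j=\varrho^j(\T-v)$. Call $p$ a \emph{match} if $\T_j$ has a tile of type $b$ starting at $p$ and $\T'_j$ has one starting at $p+u$. The matches have intensity $\eta_b(\lambda^jv+u)$. Fix $i$, let $j\to\infty$, and divide the matches into three kinds.

The first kind lie in supertiles that descend from common tiles of $\T_i$ and $\T'_i$. These supertiles cover a proportion $c_i(v)$ of the line. By \eqref{eq:corr}, the intensity of such matches tends to $c_i(v)\eta_b(u)$.

The second kind lie in the other common tiles of $\T_j$ and $\T'_j$. Their intensity is at most $(c(v)-c_i(v))/\ell_b$.

For a match of the third kind, the overlap at $p$ is not a coincidence. Let $F\subset\A_0$ be finite. The matches within distance $|u|$ of a tile of $\T'_j$ with type outside $F$ have intensity at most $C_u\,\nu(\A\setminus F)$. For any other match, the tile of $\T'_j$ containing $p$ is reached from $p+u$ through boundedly many tiles with types in $F$. So the overlap at $p$ belongs to a finite set that does not depend on $j$. An overlap $o=(t,t')$ occurs with intensity $\pi_{\lambda^jv}(o)/|t\cap t'|$, and each occurrence contains at most one match. By \eqref{eq:null}, and since $F$ is arbitrary, the intensity of the third kind tends to zero.

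Letting $i\to\infty$ completes the proof.
\end{proof}

\subsection{Exponential sums of supertiles}

Put
\[
P_m^{ab}(k)=\sum_{p\in S_m^{ab}}e(-pk),\qquad \mathrm{d}\omega(k)=\frac{\mathrm{d}k}{\pi(1+k^2)} .
\]
For a trigonometric polynomial $Q=\sum_uq_u\,e(-uk)$ with distinct real frequencies, let $\|Q\|_B^2=\sum_u|q_u|^2$. Since $\int e(uk)\dd\omega(k)=e^{-2\pi|u|}$, we have
\begin{equation}\label{eq:orth}
\lim_{n\to\infty}\int|Q(\lambda^nk)|^2\dd\omega(k)=\|Q\|_B^2 .
\end{equation}
The next proof is modelled on the second moment test for singularity of Riesz products; compare \cite{Pe}.

\begin{lem}\label{lem:L1}
Assume \eqref{eq:C}. For all $a,b\in\A_0$,
\[
\lim_{m\to\infty}\ \limsup_{n\to\infty}\ \lambda^{-m/2}\int|P_m^{ab}(\lambda^nk)|\dd\omega(k)=0 .
\]
\end{lem}

\begin{proof}
Let $v>0$ be the distance between two points of some $S_m^{bb}$. Then $c=c(v)\ge c_0(v)>0$. Fix an integer $J\ge1$. By Lemma~\ref{lem:factor} we can choose successively $v_1<\dots<v_J$, each of the form $\lambda^jv$, such that
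\[
|\eta_b(v_s)-c\nu_b|\le 1/J,\qquad |\eta_b(v_s-v_r)-c\,\eta_b(v_r)|\le1/J\quad(r<s).
\]
Put $Q(k)=J^{-1}\sum_re(-v_rk)$ and $P=P_m^{ab}$. Then $\|Q\|_B^2=1/J$ and $\|P\|_B^2\le\lambda^m\ell_a/\ell_b$. By \eqref{eq:corr},
\[
\lim_{m\to\infty}\frac{\|(Q-c)P\|_B^2}{\lambda^m\ell_a}
=\frac1{J^2}\sum_{r,s}\eta_b(v_s-v_r)-\frac{2c}J\sum_r\eta_b(v_r)+c^2\nu_b\le\frac{\nu_b+4}J .
\]
Now $c|P|\le|(Q-c)P|+|Q||P|$. The Cauchy--Schwarz inequality and \eqref{eq:orth} give, for large $m$,
\[
c\limsup_{n\to\infty}\int|P(\lambda^nk)|\dd\omega(k)\le\|(Q-c)P\|_B+\|Q\|_B\|P\|_B\le C\lambda^{m/2}J^{-1/2},
\]
where $C$ does not depend on $J$.
\end{proof}

\subsection{Absence of an absolutely continuous part}

For $g\in L^2(Y)$, view $\E[g\mid\F_n]$ as a function on $Y_n$ and put
\[
\widehat g_{n,a}(k)=\lambda^{-n/2}\int_0^{\lambda^n\ell_a}\E[g\mid\F_n](a,x)\,e(-kx)\dd x .
\]
If $h\in L^2(Y)$ is $\F_n$-measurable, then Plancherel's theorem and subdivision give
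\begin{equation}\label{eq:planch}
\langle g,h\rangle=\sum_a\nu_a\int\widehat g_{n,a}\,\overline{\widehat h_{n,a}}\dd k,
\qquad
\widehat h_{n+m,a}(k)=\lambda^{-m/2}\sum_bP_m^{ab}(\lambda^nk)\,\widehat h_{n,b}(k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
It suffices to show that $Y$ has singular spectrum. If it does not, the spectral theorem provides $g\in L^2(Y)$ with $\|g\|_2=1$ such that $\sigma_g$ has a bounded, compactly supported density.

For a finite set $F\subset\A_0$ and a smooth function $w\colon(0,1)\to[0,1]$ with compact support, put
\[
W_n=\mathbf 1_F(\tau_n)\,w\bigl(x_n/(\lambda^n\ell_{\tau_n})\bigr).
\]
The probability that $W_n\ne1$ can be made small, uniformly in $n$. We fix $F$ and $w$ so that $\|W_ng-g\|_2\le\frac1{10}$ for all $n$. Let $G_{n,a}=\widehat{(W_ng)}_{n,a}$, which vanishes for $a\notin F$. We claim that
\begin{equation}\label{eq:bound}
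|G_{n,a}(k)|^2\le \frac{C}{1+k^2},
\end{equation}
where, here and below, $C$ does not depend on $n$, $m$ or $k$.

To see this, let $a\in F$, $L=\lambda^n\ell_a$ and $\xi=\mathbf 1_{\{\tau_n=a\}}\,w(x_n/L)\,e(kx_n)$. Then $G_{n,a}(k)=\lambda^{n/2}\nu_a^{-1}\langle g,\xi\rangle$. Write $U_t=e(tA)$ with $A$ self-adjoint. Differentiating along the flow shows that $\xi$ lies in the domain of $A$ and that $L\|(A-k)\xi\|_2\le\sup|w'|$. By the spectral theorem and the Cauchy--Schwarz inequality,
\[
|\langle g,\xi\rangle|^2\le\bigl(\|\xi\|_2^2+L^2\|(A-k)\xi\|_2^2\bigr)\int\frac{\mathrm{d}\sigma_g(z)}{1+L^2(z-k)^2}.
\]
The first factor is bounded. The integral is $O(1/L)$ because the density is bounded. For large $|k|$ it is $O(1/(Lk)^2)$ because the support is compact. This proves \eqref{eq:bound}.

Put $h_n=W_n\E[g\mid\F_n]$. We have $\|h_n\|_2\le1$ and $\limsup_n\|h_n-g\|_2\le\frac1{10}$. So for all large $n$ and all $m$, using \eqref{eq:planch} at level $n+m$ and then \eqref{eq:bound},
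\begin{align*}
\tfrac12\le|\langle W_{n+m}g,h_n\rangle|
&\le\sum_{a,b\in F}\nu_a\lambda^{-m/2}\int|G_{n+m,a}(k)|\,|P_m^{ab}(\lambda^nk)|\,|G_{n,b}(k)|\dd k\\
&\le C\sum_{a,b\in F}\lambda^{-m/2}\int|P_m^{ab}(\lambda^nk)|\dd\omega(k).
\end{align*}
Letting first $n\to\infty$ and then $m\to\infty$ contradicts Lemma~\ref{lem:L1}.
\end{proof}

\section{Infinitely many tile lengths}\label{sec:ilc}

From now on $\varrho=\varrho_\ab$. By \cite[Sections 3 and 4]{FGM}, it is quasicompact and recognisable, and $\A_0=\{[i]:i\ge0\}$. We write $\ell_i$ for the length of $[i]$ and normalise $\ell_0=1$. Only two combinatorial properties will be used.
\begin{enumerate}
\item[(S1)] $\varrho([i])=w_i[i+1]$, where $w_i$ is a word in $[0],\dots,[i]$.
\item[(S2)] For some $q$, every word $\varrho^q([i])$ begins with $[0]$.
\end{enumerate}
Property (S2) holds because $\varrho([i])$ begins with $[0]$ if $a_i>0$ and with $[i-1]$ otherwise, and the runs of zeros in $\ab$ are bounded. By (S1) and induction, $\ell_i$ is a monic integer polynomial of degree $i$ in $\lambda$. Hence $\M=\Z[\lambda]$. Our aim is the following statement.

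\begin{prop}\label{prop:C}
If there are infinitely many tile lengths, then \eqref{eq:C} holds.
\end{prop}

\subsection{Agreement and small periods}

Let $P$ and $P'$ be rows of consecutive tiles. They \emph{agree at} $x$ if, for some $n$, the rows $\varrho^nP$ and $\varrho^nP'$ have a common tile containing $\lambda^nx$. We write $P\sim P'$ on an interval $I$ if they agree on a dense subset of $I$. They then agree on a dense open subset, so the relation is transitive. Also, $P\sim P'$ on $I$ implies $\varrho P\sim\varrho P'$ on $\lambda I$.

Let $R=\varrho R$ be the tiling of $[0,\infty)$ that begins with $[0]$. It contains every $[i]$. Put $\delta_0=\lambda^{-q}$. By (S2),
\begin{equation}\label{eq:start}
\text{every tile starting at $p$ agrees with $R+p$ at all points of $[p,p+\delta_0)$.}
\end{equation}

\begin{lem}\label{lem:periods}
Suppose that, for some $\delta>0$, there are arbitrarily small $t>0$ with $R\sim R-t$ on $[0,\delta]$. Then every overlap leads to a coincidence.
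\end{lem}

\begin{proof}
Since $\varrho R=R$, the hypothesis holds for every $\delta$. For such a $t$ and any $j\in\Z$, transitivity gives $R\sim R-jt$ on the set of $x$ with $x,x+jt\in[0,\delta]$.

Suppose that $v>0$ and that $R$ and $R-v$ agree throughout an interval $I$. Take any $X$ with $I\subset[0,X]$. Put $\delta=X+v$ and choose $t<|I|$ as above. On $(I-jt)\cap[0,X]$ we have
\[
R\sim R-jt\sim R-jt-v\sim R-v .
\]
These intervals cover $[0,X]$. Hence $R\sim R-v$ on $[0,\infty)$.

This applies to $v=\ell_i$. Indeed, if $[i]$ starts at $p$ in $R$, then both $R$ and $R-\ell_i$ have a tile starting at $p$, and we can use \eqref{eq:start}. By transitivity, the conclusion extends to sums of tile lengths. Any $v\in\M$ is a difference $v_1-v_2$ of two such sums, so $R\sim R-v_1\sim R-v$ on the common support of $R$ and $R-v$. Finally, every overlap occurs between $R$ and $R-v$ for some $v\in\M$.
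\end{proof}

\subsection{Maximal stacks}

Let $L_i$ be the tile $[i]$ placed with its right endpoint at $0$.

\begin{lem}\label{lem:germs}
If \eqref{eq:C} fails, then there are $i<j$ and $\varepsilon>0$ with $L_i\sim L_j$ on $[-\varepsilon,0)$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the communicating class of a positive recurrent overlap that is not a coincidence. This class is closed and contains no coincidence. Let $\pi$ be its stationary distribution.

A \emph{stack} is a tuple of tiles $(t_1,\dots,t_d;t'_1,\dots,t'_{d'})$, with $d,d'\ge1$ and non-empty intersection $I$, such that all pairs $(t_k,t'_l)$ lie in $\mathcal C$ and no two of the tiles agree at any point of $I$. Applying $\varrho^n$ to a stack cuts $\lambda^nI$ into a row of stacks of the same size.

\emph{Step 1: the size of a stack is bounded.} Fix $o\in\mathcal C$. By the ergodic theorem for Markov chains, the following holds for almost every $x\in I$ and each $k$: the overlap of $\varrho^nt_k$ and $\varrho^nt'_1$ at $\lambda^nx$ equals $o$ for a set of $n$ of density $\pi(o)$. For different $k$ these sets are disjoint, since otherwise two of the $t_k$ would agree at $x$. So $d\le1/\pi(o)$, and likewise $d'\le1/\pi(o)$. We fix a stack with $d+d'$ maximal and consider the rows that it generates.

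\emph{Step 2: some stack has two different left neighbours in these rows,} where stacks are compared up to translation. Let $x$ be uniform in $I$. The stack at $\lambda^nx$ is determined by its $dd'$ overlaps. The law of each of them is bounded by a constant multiple of $\pi$, uniformly in $n$. Hence a fixed finite set of stacks covers at least half of every row.

It follows that, for some $B$ and all large $n$, one stack occurs twice within distance $B$ in the right three quarters of the $n$th row. If left neighbours were unique, the left quarter of that row would be periodic with period at most $B$. Then $\varrho^nt_1$ would contain arbitrarily long stretches with boundedly many different letters. This is impossible: by (S2), every sufficiently long stretch contains $\varrho^m([0])$, and hence all of $[0],\dots,[m]$.

\emph{Step 3: the two neighbours agree densely.} Take a stack as in Step~2, and translate it so that its intersection starts at $0$. By \eqref{eq:start}, exactly one of its tiles starts at $0$. The others contain $0$ in their interior, so they belong to both left neighbours. The two neighbours therefore differ in a single entry, where they have tiles $L_i$ and $L_j$ with $i<j$. Choose $\varepsilon$ such that $[-\varepsilon,0)$ lies in the intersections of both neighbours.

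Suppose that $L_i$ and $L_j$ agree nowhere on some interval $I'\subset[-\varepsilon,0)$. The two neighbours together consist of $d+d'+1$ tiles, no two of which agree on $I'$. Since $L_i$ and $L_j$ occupy the same side of the tuple, all pairs from opposite sides lie in $\mathcal C$. For large $n$, their descendants at the midpoint of $\lambda^nI'$ lie inside $\lambda^nI'$, and so they form a stack. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Suppose that \eqref{eq:C} fails. Take $i<j$ from Lemma~\ref{lem:germs} and put $p=j-i$. By (S1), the last tile of $\varrho^rL_n$ is $L_{n+r}$. So $L_n\sim L_{n+p}$ on $[-\ell_{\min},0)$ for all large $n$. By transitivity, $L_n\sim L_{n'}$ on this interval for all large $n\equiv n'\pmod p$. Now apply $\varrho^r$, where $\lambda^r\ell_{\min}\ge\ell_{\max}$. We obtain
\[
L_n\sim L_{n'}\quad\text{on all of }L_n\cap L_{n'},\qquad\text{for all large }n\equiv n'\pmod p .
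\]

The lengths are bounded, and they take infinitely many values on some residue class. So we may choose such $n$ and $n'$ with $t=\ell_{n'}-\ell_n$ positive and arbitrarily small. Applying \eqref{eq:start} to both tiles gives $R\sim R-t$ on $[0,\delta_0-t)$. By Lemma~\ref{lem:periods}, every overlap leads to a coincidence. But then every recurrent overlap is a coincidence, contrary to our assumption.
\end{proof}

\subsection{Non-Pisot inflation factors}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The spectrum is singular by Proposition~\ref{prop:C} and Theorem~\ref{thm:general}(ii). By Theorem~\ref{thm:general}(i), the only eigenfunctions are the constants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
If there are finitely many lengths, then $\M=\Z[\lambda]$ is a finitely generated group, so $\lambda$ is an algebraic integer. This gives the first assertion. Let $\widehat\gamma$ be the diffraction of the set of left endpoints. For every $\varphi\in C_c(\R)$, the measure $|\widehat\varphi|^2\widehat\gamma$ is a spectral measure of the flow \cite{BL}. This gives the second assertion.

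Now let $\lambda$ be transcendental. Let $h$ be the constant function with $\int h\dd\nu=1$. The $\ell_i$ are linearly independent over $\mathbb Q$. So there are additive maps $\phi_n\colon\M\to\R$ with $\phi_n(\ell_a)=M^nh(a)$ for $a\in\A_0$. By \eqref{eq:conv}, $\lambda^{-n}M^nh\to\ell$ uniformly, and hence $\lambda^{-n}\phi_n(u)\to u$ for all $u\in\M$.

Repeat the construction of Section~\ref{sec:tower} with $\phi_n(\ell_a)$ in place of $\lambda^n\ell_a$. The resulting flow factors onto the suspension of the subshift with constant roof $h$. In \eqref{eq:orth} and \eqref{eq:planch}, replace each exponential $e(-u\lambda^nk)$ by $e(-\phi_n(u)k)$. This replacement respects products. Formula \eqref{eq:planch} then holds for the new flow, and \eqref{eq:orth} remains true because $|\phi_n(u)|\to\infty$ for $u\ne0$. The polynomials $P_m^{ab}$ and $Q$ are unchanged. Thus the proofs of Lemma~\ref{lem:L1} and Theorem~\ref{thm:general}(ii) apply, with $L=\phi_n(\ell_a)\asymp\lambda^n$, and the suspension has singular spectrum.

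Rescale the roof to $1$. A function on the subshift defines a function on the suspension. Its spectral measure there is the periodic extension of the original one, multiplied by $(\sin\pi k/\pi k)^2$. So the subshift has singular spectrum too.
\end{proof}

\section{Pisot inflation factors}\label{sec:pisot}

For a Pisot factor the overlap chain cannot escape to infinity. Condition \eqref{eq:C} then drives all of its mass into the coincidences.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $u\in\Z[\lambda]$, let $|u|_*$ be the largest modulus of $u$ under the non-identity embeddings of $\mathbb Q(\lambda)$. Then $\kappa=|\lambda|_*<1$. The set $V=\{v\in\Z[\lambda]:|v|_*\le1\}$ satisfies $\lambda V\subset V$. It is a model set, and hence relatively dense \cite[Chapter~7]{BG}.

We first show that the laws $\pi_v$, $v\in V$, are uniformly tight. Let $K=1+\max_i|w_i|$. By (S1) and induction, $|\ell_i|_*\le K^i$. If $\tau_{n+1}=[i]$, then $x_{n+1}-x_n$ is $\lambda^n$ times the length of a prefix of $w_i$, so
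\[
|x_{n+1}-x_n|_*\le\kappa^nK^{i+1}.
\]
The letter $[i]$ does not occur in $\varrho^{i-1}([0])$, so $\nu_{[i]}=O(\theta^i)$ by \eqref{eq:conv}. Put $Z=\sum_n|x_{n+1}-x_n|_*$, and choose $\gamma\in(0,1]$ with $K^\gamma\theta<1$. Then
\[
\E[Z^\gamma]\le\sum_n\kappa^{\gamma n}\sum_i\ell_i\,\nu_{[i]}K^{\gamma(i+1)}<\infty ,
\]
so $Z$ is almost surely finite.

The overlap of $\T(y)$ and $\T(y)-v$ at the origin is determined by $\tau_0(y)$, $\tau_0(y+v)$ and $s=x_0(y)-x_0(y+v)\in\Z[\lambda]$. For large $n$ we have $x_n(y+v)=x_n(y)+v$. Hence, for $v\in V$,
\[
|s|\le\ell_{\max},\qquad |s|_*\le Z(y)+Z(y+v)+1 .
\]
The law of $(\tau_0,Z)(y+v)$ does not depend on $v$. Only finitely many elements of $\Z[\lambda]$ have all their conjugates below a given bound. Uniform tightness follows.

By Proposition~\ref{prop:C} we may use \eqref{eq:null}. Together with tightness, it gives $c(v)=1$ for all $v\in V$. So the chain almost surely reaches a coincidence from every state that is charged by some $\pi_v$ with $v\in V$. Using tightness once more, we find that $c_j(v)\to1$ uniformly in $v\in V$.

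Let $f$ be a bounded function of $(\tau_0,x_0)$, that is, of the tile at the origin. Then
\[
\|U_{\lambda^jv}f-f\|_2^2\le4\sup|f|^2\,(1-c_j(v)).
\]
So for every $\varepsilon>0$, the set of $t$ with $\|U_tf-f\|_2<\varepsilon$ contains some $\lambda^jV$ and is relatively dense. Hence the orbit of $f$ is precompact in $L^2$, and $f$ is measurable with respect to the Kronecker factor. The translates of these functions generate the $\sigma$-algebra of $\Omega_\varrho$. The spectrum is therefore pure point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
The Pisot property is necessary by Theorem~\ref{thm:general}(i). If it holds and there are infinitely many lengths, then Theorem~\ref{thm:main}(i) provides non-constant eigenfunctions.

Suppose that $\lambda$ is a Pisot number and that there are finitely many lengths. They lie in $\Z[\lambda]$, so $\sup_a\|\lambda^n\ell_a\|\le C\kappa^n$ for some $\kappa<1$. By recognisability, $\varrho$ is a homeomorphism of $\Omega_\varrho$. Thus $x_n$ is defined on all of $\Omega_\varrho$, and the oscillation of $e(x_n)$ at any tiling is $O(\kappa^n)$. Also $|e(x_{n+1})-e(x_n)|=O(\kappa^n)$ uniformly. So $\lim_ne(x_n)$ is a continuous eigenfunction with eigenvalue $1$.

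Conversely, let $f$ be a non-zero continuous eigenfunction with eigenvalue $\alpha\neq0$. By minimality, $|f|$ is constant. Take a tiling that contains the supertile $\varrho^n([i])$. Both this supertile and the next one begin with $\varrho^{n-q}([0])$. Place the origin at the centre of the first of these two copies. The tiling and its translate by $-\lambda^n\ell_i$ then coincide on an interval of radius $\lambda^{n-q}/2$. Uniform continuity of $f$ gives $\sup_i\|\alpha\lambda^n\ell_i\|\to0$. So there is an $n_0$ with
\[
\|\alpha\lambda^n(\ell_i-\ell_j)\|<\frac1{2\lambda}\qquad\text{for all }i,j\text{ and all }n\ge n_0 .
\]
If there were infinitely many lengths, we could choose $\ell_i-\ell_j\ne0$ so small that $|\alpha\lambda^n(\ell_i-\ell_j)|\in[\frac1{2\lambda},\frac12]$ for some $n\ge n_0$. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

By \cite{FGM}, $\lambda=\mu+1/\mu$, where $\mu\in(0,1)$ solves $\sum_ia_i\mu^{i+1}=1$.

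\begin{exam}
Let $t_i=\pm1$ be the Thue--Morse sequence, and let $a_i=(3+t_i)/2$. This is the explicit example with transcendental $\lambda$ in \cite[Section~6]{FGM}. By Corollary~\ref{cor:trans}, its tiling flow has purely singular continuous spectrum off the constants. The same holds for $\ab=(1,1,1,\dots)$, where $\lambda=5/2$.
\end{exam}

\begin{exam}\label{ex:plastic}
Let $\ab=(1,0,1,1,1,\dots)$, and let $\psi=1.3247\ldots$ be the real root of $x^3=x+1$. Then $\mu=\psi^{-2}$, and $\lambda=\psi^3$ is a Pisot number. For $i\ge2$ we have $\lambda\ell_i=1+\ell_{i-1}+\ell_{i+1}$. Since the lengths are bounded, $\ell_i=(\lambda-2)^{-1}+c\mu^i$ for $i\ge1$. Here $c\ne0$, because $\ell_1=\psi$ while $(\lambda-2)^{-1}>3$. So there are infinitely many lengths. The flow has pure point spectrum and no non-constant continuous eigenfunction.
\end{exam}

\begin{exam}\label{ex:shift}
Theorem~\ref{thm:general}(i) has no analogue for subshifts. Let $a_0=1$ and $a_i=3+t_i$ for $i\ge1$. The argument of \cite[Section~6]{FGM} shows that $\lambda$ is transcendental. Every word $\varrho(a)$ has an even number of letters. By recognisability, the parity of the position of the origin within its supertile of level $1$ defines a continuous eigenfunction of the shift, with eigenvalue $-1$.
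\end{exam}

\section{Concluding remarks}\label{sec:rem}

When $\varrho_\ab$ has finitely many tile lengths, Theorem~\ref{thm:eigen} decides whether there are non-zero eigenvalues, but we have not determined the spectral type. The number of lengths enters the proof of Theorem~\ref{thm:main} only through Proposition~\ref{prop:C}. So the dichotomy extends to every $\ab$ that satisfies \eqref{eq:C}. We do not know an admissible sequence for which \eqref{eq:C} fails.

Some hypothesis is needed in Theorem~\ref{thm:general}(ii), since the Rudin--Shapiro substitution has a Lebesgue component. We do not know whether a quasicompact substitution with transcendental inflation factor can have one. In view of Example~\ref{ex:shift}, one may also ask whether a subshift $X_{\varrho_\ab}$ with transcendental $\lambda$ can have an eigenvalue that is not a root of unity.

\end{document}
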